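# Number of peaks and phase boundaries of the magnetization distribution in a constrained spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component Bose–Einstein condensates realize the fully-connected transverse-field Ising model in its maximum spin sector. Webster and Kastner observed numerically that the canonical distribution of the order parameter of this model changes from singly to doubly peaked. We determine this phase diagram rigorously. For every system size $N$ the singly peaked region has a sharp boundary. For all sufficiently large $N$ there are at most two peaks, whatever the temperature and field. We give a formula for the boundary that is accurate to $o(N^{-2/3})$, uniformly from zero to infinite temperature, and we locate a second boundary at which the peaks reach full polarization.

## 1 Introduction

When the entropy of a large system is extensive, the distribution of an order parameter concentrates, and phases are told apart by where it does so. This can fail if a constraint leaves only a small number of states. Webster and Kastner [1] discussed such a situation for the Lipkin–Meshkov–Glick Hamiltonian [2]

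$$H=-\frac2N(S^x)^2-2hS^z, \tag{1}$$

restricted to the $(N+1)$-dimensional sector of spin $S=N/2$, as is appropriate for a two-component condensate [3]. At fixed rescaled inverse temperature $\tilde\beta=N\beta$ the canonical distributions of this model remain broad. They therefore proposed to distinguish phases by the number of peaks of

$$P(M)=\frac{\langle M|e^{-\beta H}|M\rangle}{\operatorname{Tr}e^{-\beta H}},\qquad S^x|M\rangle=M|M\rangle, \tag{2}$$

and they computed the resulting phase diagram numerically.

Several limits of (2) are understood. At fixed $\tilde\beta$ the Gibbs state converges weakly to a classical measure on the sphere, by work of Lieb [4] and of Gottlieb and Schumm [5]. Higher-order expansions of expectation values are available in related settings [6]. Near the quantum critical point $h=1$, the scales $N^{-2/3}$ for the field and $N^{-1/3}$ for the energy are well known [7], as is an effective description by a quartic oscillator [8, 9]. The harmonic low-energy spectrum away from that point has been derived rigorously [10]. Weak limits and spectra do not, however, determine the number of local maxima of a lattice distribution. For the onset of the doubly peaked regime at finite $N$ and temperature, the most recent results we know of are numerical power-law fits for the equivalent two-site Bose–Hubbard model [11].

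In this paper we determine the shape of $P$ on all temperature scales at once. The distribution is even in $M$ and in $h$, so we take $h>0$ and put

$$\lambda=2\beta/N,\qquad \theta=|\beta|h,\qquad L=S+\tfrac12,\qquad A=I_1/I_0,$$

where $I_n$ are modified Bessel functions. For $T=1/\beta>0$, a line of constant $\theta$ is a ray from the origin of the $(T,h)$-plane. We call the midpoint $k$ of two neighboring values of $M$ a *bond*. The positive bonds are $k_0,k_0+1,\dots,L-1$, where $k_0=\frac12$ for even $N$ and $k_0=1$ for odd $N$. We prove three statements.

**(I)** *For every $N\ge2$, $\theta>0$ and positive bond $k$, the ratio $P(k+\frac12)/P(k-\frac12)$ is strictly increasing in $\lambda\in\mathbb R$. It equals one at a unique threshold $\lambda_k(\theta)>0$.*

**(II)** *There is an $N_0$ such that, for all $N\ge N_0$ and all $\theta>0$,*

$$\lambda_{k_0}(\theta)<\lambda_{k_0+1}(\theta)<\dots<\lambda_{L-1}(\theta). \tag{3}$$

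*Hence $P$ has one central peak for $\lambda\le\lambda_{k_0}$ and exactly two peaks for $\lambda>\lambda_{k_0}$. For $\lambda>\lambda_{L-1}$ the peaks are at $M=\pm S$.*

Here adjacent equal maxima count as one peak.

**(III)** *As $N\to\infty$, uniformly in $\theta>0$, the boundary $\lambda=\lambda_{k_0}(\theta)$ satisfies*

$$h\,A(N\beta h)=1-S^{-2/3}\left[\mu_c(\beta S^{-1/3})+o(1)\right], \tag{4}$$

*and the boundary $\lambda=\lambda_{L-1}(\theta)$ satisfies*

$$Nh^2\left(1-e^{-2\beta}\right)=4+o(1). \tag{5}$$

*For $0<\tau\le\infty$, the number $\mu_c(\tau)$ is the unique $\mu$ for which the position density of*

$$\mathsf H_\mu=-\frac{d^2}{dx^2}+\Big(\frac{x^2}2-\mu\Big)^2 \tag{6}$$

*at inverse temperature $\tau$ has zero curvature at $x=0$. With $\mu_c(0)=0$, the function $\mu_c$ is continuous on $[0,\infty]$, and $\mu_c(\infty)>0$.*

Statement (I) is proved in Sec. 2, where it also reduces (II) to a local problem. That problem is solved in Secs. 3–6, and the phase diagram is assembled in Sec. 7. The proof of (II) uses compactness and gives no numerical value for $N_0$.

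## 2 Thresholds of the finite system

For real $k$ let $a_k=\sqrt{\max(L^2-k^2,0)}$. With a suitable choice of phases, $2S^z=J_++J_-$, where $J_+|M\rangle=a_{M+1/2}|M+1\rangle$ and $J_-=J_+^\dagger$. Then $P(M)$ is proportional to

$$W(M)=\langle M|e^{K}|M\rangle,\qquad K=\lambda(S^x)^2+\theta(J_++J_-). \tag{7}$$

Under $M\to-M$, the matrix $K$ splits into an even and an odd block $K^\pm$, indexed by $m=|M|$. The block $K^+$ is tridiagonal with positive off-diagonal entries. For even $N$, the block $K^-$ arises from $K^+$ by deleting the site $m=0$. For odd $N$ it arises by lowering the diagonal entry at $m=\frac12$ by $2\theta L$.

The unnormalized probability of $|M|=m$ is $w(\lambda,m)=(e^{K^+})_{mm}+(e^{K^-})_{mm}$. By the Lie product formula, $w(\lambda,m_0)$ is the limit as $n\to\infty$ of

$$\sum_{m_1,\dots,m_{n-1}}\big[1+\chi(\mathbf m)\big]\prod_{i=0}^{n-1}B(m_i,m_{i+1})\,e^{K^+_{m_im_i}/n},\qquad m_n=m_0. \tag{8}$$

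Here $B$ is the identity plus $1/n$ times the off-diagonal part of $K^+$, and $\chi(\mathbf m)=\prod_{i<n}q(m_i)$. The function $q$ equals one except at the lowest site, where it is $0$ for even $N$ and $e^{-2\theta L/n}$ for odd $N$.

A function $F\ge0$ is log-supermodular if $F(x\vee y)F(x\wedge y)\ge F(x)F(y)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Products and marginals of such functions are log-supermodular [12]. For large $n$, each factor in (8) has this property as a function of $(\lambda,\mathbf m)$:

- For $e^{\lambda m_i^2/n}$, and for functions of one variable, it is immediate.
- For the tridiagonal $B$, the only nontrivial condition is $B(m,m+1)^2\le1$.
- The function $\chi$ is nondecreasing and satisfies $\chi(x\vee y)\chi(x\wedge y)=\chi(x)\chi(y)$. These two facts imply $\chi(x\vee y)+\chi(x\wedge y)\ge\chi(x)+\chi(y)$, so $1+\chi$ is log-supermodular.

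It follows that $w(\lambda,m+1)/w(\lambda,m)$ is nondecreasing in $\lambda$, and so is the ratio in (I).

At $\lambda=0$ the operator $e^K$ is a tensor power, which gives

$$W(M)=\sum_j\binom{S+M}{j}\binom{S-M}{j}\sinh^{2j}\theta\,\cosh^{N-2j}\theta .$$

Every term is nonincreasing in $|M|$, and the term $j=1$ is strictly decreasing. The ratio is therefore less than one.

As $\lambda\to\infty$, the top eigenvectors of $K^\pm$ dominate $W$ up to exponentially small terms. By nondegenerate perturbation theory their components are of exact order $\lambda^{m-S}$, so the ratio diverges. A nonconstant, nondecreasing analytic function is strictly increasing. This proves (I), and it also shows that $\lambda_k$ is continuous in $\theta$.

To prove (II) it is enough to show that every sequence $(N,\theta,k)$ with $N\to\infty$ and $k<L-1$ has a subsequence on which $\lambda_k<\lambda_{k+1}$. We pass to subsequences freely from now on, and $C$ denotes constants that are uniform along the sequence.

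The following *local criterion* will be used. Parametrize $\lambda$ monotonically by a variable $\mu$. Let $s$ be a monotone coordinate on $M\ge0$ in which the sites $k-\frac12$, $k+\frac12$, $k+\frac32$ tend to one point $s_*$. Suppose that, whenever $\mu$ converges, an interpolant of a positive multiple of $P$ converges in $C^2$ near $s_*$ to a function $\rho_\mu(s)$, and that

(a) $\rho_\mu'(s_*)$ takes both signs as $\mu$ varies;

(b) $\rho_\mu''(s_*)<0$ whenever $\rho_\mu'(s_*)=0$.

By (a) and (I), the value of $\mu$ belonging to $\lambda_k$ eventually lies between two fixed values, so we may assume that it converges. By Rolle's theorem its limit satisfies $\rho_\mu'(s_*)=0$. By (b), the interpolant at $\lambda=\lambda_k$ is eventually strictly concave near $s_*$. Since $P(k-\frac12)=P(k+\frac12)$ there, we get $P(k+\frac32)<P(k+\frac12)$, which by (I) means $\lambda_k<\lambda_{k+1}$. Thus (I) spares us any estimate on the slope of $P$ in its tails.

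Write $a=a_k$, note that $a^2\ge N$, and put

$$\kappa=\max(k,L^{2/3}),\qquad \omega=\frac{\theta^2\kappa}{1+\theta a}. \tag{9}$$

Every sequence has a subsequence in one of four regimes.

| Regime | Limit of $\omega$ | Further condition |
|---|---|---|
| A | $0$ | $\theta a$ has a finite limit |
| B | $0$ | $\theta a\to\infty$ |
| C | in $(0,\infty]$ | $L-k\to\infty$ |
| D | in $(0,\infty]$ | $L-k$ is constant |

We need two standard tools. The first is interpolation. At each site, take the Lagrange polynomial through the 17 nearest sites, and glue these polynomials with a smooth symmetric partition of unity. This extension is linear and local, and it preserves evenness. It reproduces polynomials of degree 16, so its derivatives of order $p\le16$ are bounded by a constant times the nearby differences of order $p$. For an even function $F$, a $C^4$ bound in $x$ gives a $C^2$ bound in $x^2$, as one sees by applying $dF/d(x^2)=\frac12\int_0^1F''(tx)\,dt$ twice.

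The second tool is the Laguerre–Pólya class $\mathcal{LP}$ of locally uniform limits of real polynomials with only real zeros [13]. It is closed under products, differentiation and locally uniform limits. It contains $e^{bs-ds^2}$ for real $b$ and $d\ge0$, and all real entire functions of order less than one with only real zeros. The Hadamard product of $F\in\mathcal{LP}$, with zeros $s_i$, gives

$$(\ln F)''(s)=-2d-\sum_i(s-s_i)^{-2}<0 \tag{10}$$

wherever $F(s)>0$, unless $F$ is a multiple of $e^{bs}$.

## 3 Canonical distribution at high temperatures

We begin with regime A, which includes the limit of fixed $\tilde\beta$. Here $\theta\to0$, and $\theta^2L\le\theta^2(k+a)\to0$. Put

$$\varepsilon=\theta^2L+\theta,\qquad \lambda=\mu\theta^2,\qquad s=\theta^2(L^2-M^2),$$

with $\mu$ bounded. The three sites of the local criterion tend to $s_*=\lim\theta^2a^2$.

Expand (7) in powers of $\theta$. The term of order $\theta^{2n}$ is an integral over closed paths $M+y_t$, $0\le t\le1$, with $n$ upward and $n$ downward jumps. The total measure of these paths is $\binom{2n}{n}/(2n)!=1/n!^2$. A closed path crosses each bond equally often in the two directions. Hence

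$$W(M)=e^{\lambda L^2}e^{-\mu s}\sum_{n\ge0}\frac1{n!^2}\,\mathbb E_n\Big[e^{\mu\int_0^1G(y_t)\,dt}\prod_{i=1}^n\big(s-G(e_i)\big)\Big], \tag{11}$$

where $G(y)=\theta^2(2My+y^2)$, the $e_i$ are the midpoints of the upward jumps of $y$, and $\mathbb E_n$ is the uniform average over paths.

A path that leaves $[-S,S]$ crosses one of the bonds $\pm L$ and contributes zero. We may therefore discard all paths with $\max|y_t|>N$ without changing (11) at any physical $M$. By the symmetry $y\to-y$, each remaining term of the series is an even entire function of $M$, and hence an entire function of $s$.

For complex $s$ in a bounded set we have $|M|\le L+C/\theta$, and thus $|G|\le C\varepsilon n$ on the remaining paths. The bracket in (11) then differs from $s^n$ by at most $\varepsilon(C+Cn)^ne^{Cn}$, which is summable against $1/n!^2$. The discarded paths all have $n>N$. Consequently

$$e^{-\lambda L^2}W=e^{-\mu s}f(s)+O(\varepsilon+1/N),\qquad f(s)=I_0(2\sqrt s), \tag{12}$$

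locally uniformly in $s\in\mathbb C$. The same error bound holds for the derivatives in $s$.

The function $f$ has order $\frac12$ and only negative zeros, so it obeys (10). Conditions (a) and (b) follow for $\rho_\mu=e^{-\mu s}f$, and this settles regime A. The threshold is

$$\frac{\lambda_k}{\theta^2}=\frac{f'}{f}(\theta^2a^2)+O(\varepsilon+1/N)=\frac{A(2\theta a)}{\theta a}+O(\varepsilon+1/N). \tag{13}$$

## 4 Canonical distribution at intermediate temperatures

In the remaining regimes it is convenient to complete the square. With $c=\theta/\lambda=Sh$ and $Q=J_+-c$, define

$$\mathcal H=\tfrac12(QQ^\dagger+Q^\dagger Q)=S(S+1)+c^2-(S^x)^2-c(J_++J_-). \tag{14}$$

Then $P(M)$ is proportional to $\Gamma(M)=\langle M|e^{-\lambda\mathcal H}|M\rangle$. If $\nabla\phi(k)$ denotes the difference of $\phi$ across the bond $k$, the quadratic form of $\mathcal H$ is

$$\langle\phi,\mathcal H\phi\rangle=\sum_kc\,a_k|\nabla\phi(k)|^2+\sum_MV(M)|\phi(M)|^2,\qquad V(M)=\tfrac12\sum_\pm(a_{M\pm1/2}-c)^2. \tag{15}$$

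This formula extends $\mathcal H$ to the whole lattice $S+\mathbb Z$, with the added sites decoupled. Use $|u-v|^2\le2|u|^2+2|v|^2$ on half of the potential, together with $ca_k+(a_k-c)^2/8\ge c^2/8$. The result is

$$\mathcal H\ge\tfrac18c^2\,\nabla^\dagger\nabla+\tfrac12V. \tag{16}$$

In regime B we set

$$\sigma=\sqrt{a/\theta},\qquad \ell=\frac a\sigma,\qquad R=\frac{\sigma a}{k+\sqrt{\sigma a}},\qquad c=a-\mu\sigma,\quad|\mu|\le1 .$$

The length $R$ is the width of the peak and $\ell$ is the thermal wavelength. We have $\ell=\sqrt{\theta a}\to\infty$, $c/a\to1$, $\lambda\sigma^2\to1$ and $\kappa/\sigma^2\to0$. Since $a\le\kappa^{3/2}$,

$$\delta=\frac\ell R=\frac{k}{\sigma^2}+\sqrt{\frac{a}{\sigma^3}}\to0. \tag{17}$$

We work in a window $|M-k|\le CR$. Since $kR\le\sigma a$ and $R^2\le\sigma a$, we have $a_M=a+O(\sigma)$ in the window, and for all real $j$

$$|a_{M+j}-a_M|\le\frac{|2Mj+j^2|}{a_M}\le C\sigma\delta\,(1+|j|/\ell)^2. \tag{18}$$

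We claim that in the window

$$\ell\,|\Gamma-\Gamma_{\rm cl}|\le C\delta,\qquad \Gamma_{\rm cl}(M)=e^{-\lambda(a_M^2+c^2)}I_0(2\theta a_M), \tag{19}$$

and

$$\ell\,|\nabla^p\Gamma|\le C_pR^{-p}\quad\text{for every }p\ge0. \tag{20}$$

To prove (19), fix $M$ and freeze the coefficients of (15) there. This gives $\mathcal H_0=ca_M\nabla^\dagger\nabla+(a_M-c)^2$, and the diagonal entries of $e^{-\lambda\mathcal H_0}$ equal $\Gamma_{\rm cl}(M)$. With $u_t=e^{-t\lambda\mathcal H}|M\rangle$ and $u^0_t=e^{-t\lambda\mathcal H_0}|M\rangle$, Duhamel's formula reads

$$\Gamma(M)-\Gamma_{\rm cl}(M)=-\lambda\int_0^1\langle u_{1-t},(\mathcal H-\mathcal H_0)u^0_t\rangle\,dt. \tag{21}$$

By (16) and the spectral theorem, $\|\ell\nabla e^{-t\lambda\mathcal H}\|\le Ct^{-1/2}$. The inequality $\|\phi\|_\infty^2\le2\|\phi\|\,\|\nabla\phi\|$ and duality then give, for $0<t\le1$,

$$\|u_t\|\le C\ell^{-1/2}t^{-1/4},\qquad\|\ell\nabla u_t\|\le C\ell^{-1/2}t^{-3/4}. \tag{22}$$

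The vectors $u_t^0$ and $\ell\nabla u^0_t$ obey the same bounds even after multiplication by $e^{|j|/\ell}$, where $j$ is the displacement from $M$. Indeed, the Fourier transform of $u_t^0$ is $e^{-2t\theta a_M(1-\cos\xi)}$ times a factor of modulus at most one. Shifting $\xi$ by $\pm i/\ell$ changes its modulus by a bounded factor, and Parseval's identity gives the bounds.

By (18), the potential in $\lambda(\mathcal H-\mathcal H_0)$ is bounded by $C\delta e^{|j|/\ell}$, and the coefficient of the gradient term by $C\ell^2\delta e^{|j|/\ell}$. The modulus of (21) is therefore at most $C\delta\ell^{-1}\int_0^1[t(1-t)]^{-3/4}dt$. This is (19).

The bound (20) asserts smoothness on the scale $R$, which is much longer than $\ell$. It comes from the spin algebra. The relations $[J_+,J_-]=2S^x$ and $[S^x,J_+]=J_+$ give, for complex $z$,

$$\mathcal H_z:=e^{zJ_+}\mathcal He^{-zJ_+}=\mathcal H+z(QS^x+S^xQ)-z^2Q(Q+c).$$

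Let $\phi$ be a unit vector in the physical space and $E=\langle\phi,\mathcal H\phi\rangle$. By (14), both $\|Q\phi\|^2$ and $\|Q^\dagger\phi\|^2$ are at most $2E$, and

$$\|S^x\phi\|^2=S(S+1)-c^2-E-c\langle\phi,(Q+Q^\dagger)\phi\rangle\le k^2+Ca(\sigma+\sqrt E).$$

For $|z|=z_0R/a$ with $z_0\le1$, it follows that $|\langle\phi,(\mathcal H_z-\mathcal H)\phi\rangle|\le Cz_0(E+\sigma^2)$. Fix $z_0$ so small that the Hermitian part of $\mathcal H_z$ is at least $\frac12\mathcal H-\sigma^2$.

Every matrix $X$ satisfies the trace-norm bound $\|e^X\|_1\le\operatorname{Tr}e^{(X+X^\dagger)/2}$ [14]. Combining it with (16) and the Golden–Thompson inequality, we find on the physical space

$$\|e^{-\lambda\mathcal H_z}\|_1\le C\operatorname{Tr}e^{-\lambda\mathcal H/2}\le\frac C\ell\sum_{|M|\le S}e^{-\lambda V(M)/4}\le\frac{CR}{\ell}. \tag{23}$$

For the last step, note that $V(M)\le t\sigma^2$ with $t\ge1$ implies $|(M+\frac12)^2-k^2|\le Ct\sigma a$. At most $CtR$ sites satisfy this condition.

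Let $X_p$ be the $p$-fold commutator of $J_+$ with $e^{-\lambda\mathcal H}$. It is the $p$th derivative of $e^{-\lambda\mathcal H_z}$ at $z=0$, so Cauchy's estimate gives $\|X_p\|_1\le C_p(a/R)^pR/\ell$. By induction on $p$,

$$\langle M+p|X_p|M\rangle=(-1)^p\,a_{M+1/2}\cdots a_{M+p-1/2}\;\nabla^p\Gamma(M+p/2).$$

The trace norm bounds the sum of the absolute values along any diagonal of a matrix. Since $a_M/a\to1$ in the window, the sum of $|\nabla^p\Gamma|$ over the window is at most $C_pR^{1-p}/\ell$. A sequence is bounded by its average modulus plus the sum of the moduli of its differences. The bounds for $p$ and $p+1$ therefore yield (20).

Now regard the interpolant of $\ell(\Gamma-\Gamma_{\rm cl})$ as a function of $x=(M-k)/R$, and use the coordinate $s=(M^2-k^2)/(\sigma a)$ in the local criterion. This coordinate is a quadratic polynomial in $x$ with bounded coefficients, and $s_*=0$. Since $a_M=a\sqrt{1-s/\ell}$, the asymptotics of $I_0$ give

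$$\ell\,\Gamma_{\rm cl}\to\rho_\mu(s)=(4\pi)^{-1/2}e^{-(s/2-\mu)^2}$$

locally uniformly in complex $s$, and hence with all derivatives. By (19), (20) and the interpolation inequality $\|F\|_{C^4}\le C\|F\|_{C^0}^{3/4}\|F\|_{C^{16}}^{1/4}$, the error $\ell(\Gamma-\Gamma_{\rm cl})$ is $O(\delta^{3/4})$ in $C^4$ with respect to $x$.

If $k/R$ stays away from zero, so does $ds/dx$ near $x=0$. If $k/R\to0$, then $s$ is an affine function of $(M/R)^2$ with slope tending to one, and we use evenness in $M$. In both cases

$$\ell\,\Gamma=\ell\,\Gamma_{\rm cl}+O(\delta^{3/4})\quad\text{in }C^2\text{ with respect to }s \tag{24}$$

near $s_*$. The Gaussian $\rho_\mu$ satisfies (a) and (b), which settles regime B.

## 5 Thermal density of the quartic oscillator

At low temperatures one of the limits is not explicitly solvable, and we verify (a) and (b) for it first. Let $U=(x^2/2-\mu)^2$, and let $\psi>0$ be the ground state of (6), with energy $E_0$. For $s=x^2\ge0$ define

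$$\rho_\mu(s)=e^{-\tau\mathsf H_\mu}(x,x)\quad(\tau<\infty),\qquad\rho_\mu(s)=\psi(x)^2\quad(\tau=\infty). \tag{25}$$

We show that (a) and (b) hold at every $s_*\ge0$ and for every $\tau\in(0,\infty]$.

For $\tau<\infty$, the Feynman–Kac formula expresses $\rho_\mu$ as a constant times $\mathbb E\exp[-\int_0^\tau U(x+b_t)\,dt]$, where $b_t$ is a Brownian bridge. For complex $x$ and $\mu$ in bounded sets, $\operatorname{Re}U(x+y)$ is bounded below uniformly in real $y$. The expectation is therefore entire in $(x,\mu)$, and it is the locally uniform limit of its Riemann-sum approximations. Up to constants, these are

$$g(x)\int\exp\Big[\frac n{2\tau}(xy_1+y_1y_2+\dots+y_{n-1}x)\Big]\prod_{i=1}^{n-1}g(y_i)\,dy_i,\qquad g(y)=e^{-\tau U(y)/n-ny^2/(2\tau)}. \tag{26}$$

The integral is the partition function of a ferromagnetic chain with a field proportional to $x$ at both ends. By the Lee–Yang theorem of Simon and Griffiths [15], a pair ferromagnet with single-spin weights $e^{-\alpha y^4+\alpha'y^2}$, $\alpha>0$, has a nonzero partition function whenever all fields have positive real part. Hurwitz's theorem lets us send the interior fields to zero. The integral is even in $x$, so it vanishes only for imaginary $x$.

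As a function of $s=x^2$, the integral thus has only negative zeros, and its order is at most $2/3$. It belongs to $\mathcal{LP}$, and so does $g$. Passing to the limit gives $\rho_\mu\in\mathcal{LP}$. This way of drawing inequalities from Lee–Yang zeros goes back to Newman [16].

Comparison with arbitrarily stiff harmonic oscillators shows that $\rho_\mu$ decays faster than any exponential in $s$. Hence (10) applies, and (b) follows.

For $\tau=\infty$ we use the eigenvalue equation, which in the variable $s$ reads

$$4s\,\psi_{ss}+2\psi_s=(U-E_0)\psi. \tag{27}$$

The quadratic polynomial $U-E_0$ is negative precisely on an interval $(s_-,s_+)$, and $s_+>0$. Moreover,

$$\psi_x(x)=\int_0^x(U-E_0)\psi=-\int_x^\infty(U-E_0)\psi .$$

A critical point with $s>0$ must therefore lie in $(s_-,s_+)$, and there (27) gives $\psi_{ss}<0$. If $\psi_s(0)=0$, then $U(0)=E_0$, so $s_-=0$ and $\mu>0$. Differentiating (27) then gives $6\psi_{ss}(0)=-\mu\psi(0)<0$. This proves (b).

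One consequence of (b), for every $\tau$, is that $\rho_\mu'(s_*)\le0$ implies $\rho_\mu'(s)<0$ for all $s>s_*$.

For (a), first take $\mu<0$, so that $U=\mu^2+|\mu|x^2+x^4/4$. For finite $\tau$, use the harmonic part as the reference process in the Feynman–Kac formula. Then $\rho_\mu$ is a decaying Gaussian in $x$ times $\mathbb E\exp[-\frac14\int_0^\tau(xr_t+\tilde b_t)^4dt]$, with $r_t$ deterministic and $\tilde b_t$ a centered Gaussian process. This expectation is even in $x$ and, by Prékopa's theorem [17], log-concave. Hence $\rho_\mu'<0$ on $[0,\infty)$. For $\tau=\infty$ the same conclusion follows from $E_0>U(0)$ and (27).

Now let $\mu$ be large, put $x_w=\sqrt{2\mu}\ge4\sqrt{s_*}$, and suppose that $\rho_\mu'(s_*)\le0$. The density then decreases beyond $x_w/4$. At least half of its mass therefore lies outside $\frac34x_w\le|x|\le\frac54x_w$, and the thermal average of $U$ is at least $\mu^2/12$.

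On the other hand, a trial function of unit width centered at $x_w$ gives $E_0=O(\mu)$. This is already a contradiction for $\tau=\infty$. For finite $\tau$, let $Z(\tau)=\operatorname{Tr}e^{-\tau\mathsf H_\mu}$. Convexity of $\ln Z$ and the Golden–Thompson bound $Z(\tau/2)\le C_\tau$ give

$$\langle U\rangle\le\langle\mathsf H_\mu\rangle\le\frac2\tau\ln\frac{Z(\tau/2)}{Z(\tau)}\le C_\tau'+2E_0=O(\mu),$$

again a contradiction. Thus $\rho_\mu'(s_*)>0$ for large $\mu$, which completes the proof of (a).

## 6 Canonical distribution at low temperatures

In regime C we have $a^2/\kappa\ge L-k\to\infty$. Since $\omega\le\theta\kappa/a$, this forces $\theta a\to\infty$ and $\omega\sim\theta\kappa/a$. There are two cases.

- If $k/L^{2/3}\to\infty$, put $\sigma=\sqrt k$, $\ell=a/\sigma$, $c=a-\mu\sigma$ and $x=(M-k)/\ell$. Let $U=(x-\mu)^2$.
- If $k/L^{2/3}\to x_*<\infty$, put $\sigma=L^{1/3}$, $\ell=L^{2/3}$, $c=L-\mu\sigma$ and $x=M/\ell$. Let $U=(x^2/2-\mu)^2$.

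In both cases $\ell\to\infty$, and $\tau_N=\lambda\sigma^2$ tends to a limit $\tau\in(0,\infty]$ that does not depend on $\mu$. By (15), $\mathsf H_N=\mathcal H/\sigma^2$ is a nonnegative difference operator on a lattice of mesh $1/\ell$. Its kinetic coefficient $ca_M/(\sigma\ell)^2$ tends to $1$ and its potential $V/\sigma^2$ tends to $U$, locally uniformly with all derivatives.

Identify lattice functions with step functions, and let $\mathsf H=-d^2/dx^2+U$. Then $\mathsf H_N$ converges to $\mathsf H$ on $C_c^\infty$, which is a core. Trotter's approximation theorem [18] gives $e^{-t\mathsf H_N}\to e^{-t\mathsf H}$ strongly, locally uniformly in $t$.

The lowest eigenvalue $E_N$ of $\mathsf H_N$ is bounded, by the variational principle. We may assume $E_N\to E\le\inf\operatorname{spec}\mathsf H$. The distribution $P$ is proportional to the diagonal of

$$\Pi_N=e^{-\tau_N(\mathsf H_N-E_N)}.$$

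These kernels are uniformly smooth. On a bounded interval of $x$, the form (15) controls the first difference quotient of a function $\phi$ in $L^2$. The second difference quotient is a combination of $\mathsf H_N\phi$, $\phi$ and the first one, with uniformly smooth coefficients. Induction and Sobolev's inequality then bound the difference quotient of order $p$ pointwise by $C_p\|(1+\mathsf H_N)^{p+1}\phi\|$.

Since $\tau_N$ is bounded away from zero, the operators $(1+\mathsf H_N)^p\Pi_N(1+\mathsf H_N)^p$ are uniformly bounded for each $p$. All mixed difference quotients of the kernel of $\Pi_N$ are therefore locally bounded. Along a subsequence, $\Pi_N$ converges weakly to an operator $\Pi$, and the interpolated diagonal of its kernel converges locally in $C^4$.

If $\tau<\infty$, then $\Pi=e^{-\tau(\mathsf H-E)}$. If $\tau=\infty$, then $0\le\Pi\le e^{-t(\mathsf H-E)}$ for every $t$, so $\Pi$ is a multiple of the ground-state projection of $\mathsf H$.

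This multiple is not zero. The ground state of $\mathsf H_N$ is even in $M$, and its mean potential energy is at most $E_N$. Because $a_M$ is monotone in $|M|$, we have $V/\sigma^2>2E_N$ for all $M\ge0$ outside a fixed interval of $x$. That interval carries at least a quarter of the ground-state probability, and $\Pi_N$ dominates the ground-state projection.

In the first case the limiting diagonal is a Gaussian centered at $x=\mu$, and the local criterion applies with $s=x$ and $s_*=0$. In the second case it is a positive multiple of (25), and the criterion applies with $s=x^2$ and $s_*=x_*^2$, by Sec. 5. This settles regime C.

In regime D the lattice survives in the limit. Let $n=L-k$. By (9) we may assume $\theta\sqrt N\to\vartheta\in(0,\infty]$. Put $m=S-M$ and $c=\alpha\sqrt N$, with $\alpha$ in a compact subset of $(0,\infty)$. The bond $k$ joins the sites $m=n$ and $m=n-1$.

On finitely supported sequences, which form a core,

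$$\mathcal H/N\to(b^\dagger-\alpha)(b-\alpha)+\tfrac12,$$

where $b$ is a bosonic annihilation operator. The inverse temperature $\lambda N=2\beta$ tends to $\vartheta/\alpha$. The preceding argument identifies the limit of $P$, now without any need for smoothness, as a displaced thermal state.

Let $q=e^{-\vartheta/\alpha}\in[0,1)$ and $y=\alpha^2(1-q)^2$. In normal order this state is proportional to $e^{\sqrt y\,b^\dagger}q^{b^\dagger b}e^{\sqrt y\,b}$, whose diagonal is

$$\pi_m=\sum_{j=0}^m\binom mj\frac{q^{m-j}y^j}{j!}=\frac{d^m}{dz^m}\Big[e^{qz}f(yz)\Big]_{z=0}. \tag{28}$$

The function in brackets lies in $\mathcal{LP}$. Up to powers of $z$ it grows like $e^{qz+2\sqrt{yz}}$, so none of its derivatives is a pure exponential. Applying (10) to these derivatives gives the strict Turán inequality $\pi_m^2>\pi_{m-1}\pi_{m+1}$.

For small $\alpha$ we have $\pi_n/\pi_{n-1}\le\pi_1/\pi_0=q+y<1$. For large $\alpha$ the ratio exceeds one. Indeed, it equals $\alpha^2/n$ if $\vartheta=\infty$. If $\vartheta<\infty$, then $q\to1$ and $y\to\vartheta^2$, and (28) becomes strictly increasing in $m$.

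By (I), the value of $\alpha$ belonging to $\lambda_k$ therefore stays in a compact subset of $(0,\infty)$. At a limit point, $\pi_n=\pi_{n-1}$. For $n\ge2$, Turán's inequality then gives $\pi_{n-2}<\pi_{n-1}$, so eventually $\lambda_k<\lambda_{k+1}$. All four regimes are now covered, and (II) is proved.

## 7 Phase diagram of the magnetization

We now prove (III), starting with the central bond $k=k_0$. Consider a sequence with $\theta S^{-1/3}\to\tau\in[0,\infty]$, and set $\lambda=\lambda_{k_0}(\theta)$. We will show that

$$\beta S^{-1/3}\to\tau,\qquad S^{2/3}\big[1-hA(N\theta)\big]\to\mu_c(\tau). \tag{29}$$

Note that $\beta S^{-1/3}=\lambda S^{2/3}$.

If $\tau=0$, we are in regime A or B, and in both $\lambda S^{2/3}=O(\omega)\to0$. In regime A we have $\varepsilon=O(1/N)$, so (13) gives

$$hA(N\theta)=1+O(1/N). \tag{30}$$

In regime B, Rolle's theorem and (24) show that, at some real $M$ with $|M-k_0|\le\frac12$,

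$$\partial_s\ln\Gamma_{\rm cl}=\lambda\sigma a\Big[1-\frac{c}{a_M}A(2\theta a_M)\Big]=O(\delta^{3/4}).$$

Put $\eta=L^{1/3}/\sigma$, which tends to zero. Then $\lambda\sigma a\sim\eta L^{2/3}$, and (17) gives $\delta=O(\eta^{3/2})$. Since $a_M=S+O(1)$ and $\xi A'(\xi)$ is bounded,

$$hA(N\theta)=1+O(\eta^{1/8}L^{-2/3})+O(1/N)=1+o(N^{-2/3}).$$

This proves (29) for $\tau=0$.

If $\tau>0$, we are in the quartic case of regime C with $x_*=0$. The function

$$\mu\mapsto(\ln\rho_\mu)'(0)=\lim_{N\to\infty}\frac{\ell^2}{2k_0}\ln\frac{P(k_0+\frac12)}{P(k_0-\frac12)}$$

is nondecreasing by (I) and takes both signs by (a). It is also analytic, by the Feynman–Kac formula for finite $\tau$ and because it equals $\mu^2-E_0$ for $\tau=\infty$. It therefore has exactly one zero, $\mu_c(\tau)$, and the threshold value of $\mu$ converges to it. Now (29) follows from

$$h=\frac{L-\mu L^{1/3}}{S},\qquad A(N\theta)=1+O\Big(\frac1{N\theta}\Big)=1+O(N^{-4/3}).$$

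The limits (29) hold along every sequence for which $\theta S^{-1/3}$ converges in the compact set $[0,\infty]$. A diagonal argument then shows that $\mu_c$ is continuous and that the convergence is uniform. This is (4).

The number $\mu_c(\infty)$ is the value of $\mu$ at which the ground-state energy of $-d^2/dx^2+x^4/4-\mu x^2$ vanishes. It is therefore positive, and the correction of order $N^{-2/3}$ in (4) cannot be dropped.

For the outermost bond, $a^2=N$, and only regimes A and D occur. In regime A we have $\theta a\to0$, so (13) gives $2/(N\beta h^2)=\lambda/\theta^2\to1$ and $\beta\to0$. This is (5). In regime D the condition $\pi_1=\pi_0$ reads $\alpha^2(1-q)=1$. Since $\alpha^2=Nh^2/4$ and $q=\lim e^{-2\beta}$, this is again (5). The proof of (III) is complete.

In the setting of [1], where $\tilde\beta$ and $h$ are fixed, (12) gives a local limit theorem for $m_x=M/N$. Uniformly in $M$,

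$$P(M)\propto e^{2\tilde\beta m_x^2}\,I_0\Big(\tilde\beta h\sqrt{1-4m_x^2}\Big)\big[1+O(1/N)\big]. \tag{31}$$

Every single outcome thus has a probability of exact order $1/N$, which is a pointwise form of nonconcentration. For $\tilde\beta>0$ the limiting density has three shapes.

| Region | Peaks |
|---|---|
| $hA(\tilde\beta h)\ge1$ | one, at $m_x=0$ |
| $hA(\tilde\beta h)<1$ and $\tilde\beta h^2>2$ | two, at $m_x=\pm\frac12\sqrt{1-r^2}$, where $r=hA(\tilde\beta hr)$ and $0<r<1$ |
| $\tilde\beta h^2\le2$ | two, at $m_x=\pm\frac12$ |

The solution $r$ is unique and nondegenerate, because $(\ln f)''<0$. The peak position therefore vanishes like a square root when the first boundary is approached along a ray. For fixed $0<h<1$ and large $N$, statements (I)–(III) show that $P$ is doubly peaked at every positive temperature and singly peaked at every negative one.

## 8 Discussion and Conclusions

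We have shown that the phase diagram proposed in [1] has a sharp boundary at every $N$, and that for large $N$ no distribution with more than two peaks occurs anywhere in it. The leading density in (31) agrees with the known classical limit [4, 5], and the curve $hA(\tilde\beta h)=1$ could be guessed from that limit by differentiation. Our analysis establishes the corresponding statements for the lattice distribution itself. It also covers all temperatures, including the range $\beta\gtrsim N^{1/3}$ in which quantum fluctuations shift the boundary at order $N^{-2/3}$.

The results carry over to the attractive two-site Bose–Hubbard model with interaction $U$ and hopping $J$, where $|U|/J=2/(Nh)$ and $\theta=J/k_BT$. At fixed $k_BT/NJ$, Eq. (30) places the onset of two peaks at

$$\frac{N|U|}{J}=2\,\frac{I_1(NJ/k_BT)}{I_0(NJ/k_BT)}+O(1/N).$$

As $T\to0$, Eq. (4) gives instead $N|U|/J=2+2\mu_c(\infty)S^{-2/3}+o(N^{-2/3})$. In [11] the onset of the cat-like regime was fitted by powers of $N$ with temperature-dependent exponents between $-0.98$ and $-1.07$. If that onset is defined by the appearance of a second peak, the asymptotic exponent is exactly $-1$, with the prefactor above.

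We have not proved the ordering (3) for $N<N_0$, although we expect it to hold for all $N$. We have also assumed canonical equilibrium throughout. Whether a given coupling to a bath prepares that state, a question raised in [1], is not addressed here.
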